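# Recognizing quasi-graphic matroids and generalized networks in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Geelen, Gerards and Whittle that 3-connected quasi-graphic matroids can be recognized in polynomial time from a rank oracle. We also show that, over any field, polynomially many field operations suffice to decide whether a matrix is row-equivalent to one with at most two nonzero entries in each column.

## 1. Introduction

A frame matroid may be represented by many biased graphs. DeVos and Funk [5] determined the representations of nongraphic frame matroids that arise from 3-connected almost balanced biased graphs, as a first step towards the general case. The underlying problem is to recover a graph from the matroid.

For graphic matroids this problem was solved by Tutte [13] for binary input and by Seymour [12] for rank oracles. Chen and Whittle [3] showed that neither frame matroids nor lifted-graphic matroids can be recognized with polynomially many rank evaluations. Both classes lie in the class of *quasi-graphic* matroids of Geelen, Gerards and Whittle, who conjectured that the 3-connected members of this larger class can be recognized efficiently [6, Conjecture 1.7]. The conjecture is still listed as open in [1]. We prove it.

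**Theorem 1.** *There is a deterministic polynomial-time algorithm that, given a 3-connected matroid by its rank oracle, decides whether it is quasi-graphic and, if so, finds a graph certifying this.*

The method also solves the generalized-network recognition problem, with no connectivity assumption.

**Theorem 2.** *Let $\mathbb F$ be a field. Using polynomially many steps and field operations, one can decide whether a given matrix over $\mathbb F$ is row-equivalent to a matrix with at most two nonzero entries in each column, and find such a matrix if there is one.*

Over $\mathrm{GF}(3)$, this recognizes signed-graphic matroids from a ternary matrix.

**Previous results.** Beyond graphic matroids, the earlier algorithms that I know of treat special classes of matrices. Heo and Guenin [7] recognize even-cycle matroids, the binary lifts of graphic matroids, from a binary matrix. Papalamprou and Pitsoulis [11] recognize binary signed-graphic matroids. In the direction of Theorem 2, Bixby and Cunningham [2] treated ordinary networks, and Musitelli [9] treated incidence matrices of bidirected graphs. Coullard, del Greco and Wagner [4] solved the problem under a structural assumption related to bicircular matroids.

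**Method.** A 3-connected matroid can have exponentially many representing graphs, so we cannot list them. We contract the matroid to rank two and undo the contractions one at a time, keeping track of the graphs. Only polynomially many of the graphs we keep have a loop or a balancing vertex. Whenever any other graph extends in two ways, we extract a certificate, called a *key*, and stop following it. A key reduces the problem for the original matroid to graph realization and 2-SAT.

The gluing argument in Section 3 is a version of Tutte's theory of bridges [13]. Placing bridges by 2-SAT is an idea from surface embedding algorithms such as [8]. No attempt is made to optimize the running time.

## 2. Frameworks and keys

Matroid terminology follows [10]. We write $E=E(M)$, $m=|E|$ and $n=r(M)$. We use Seymour's algorithm [12], which finds a graph for a graphic matroid, and matroid intersection, which in particular finds 2-separations. We also use the following known fact (Wu [15]; see also Whittle [14]).

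**(W)** If $M$ is 3-connected, $r(M)\ge3$ and $\ell\in E$, then $\mathrm{si}(M/e)$ is 3-connected for some $e\ne\ell$.

A *link* of a graph is an edge that is not a loop. We identify edge sets with subgraphs. For a vertex set $U$, let $E[U]=E(G[U])$, and let $\delta(U)$ be the set of edges with exactly one end in $U$. The *blocks* of a graph are the components of its cycle matroid.

A graph $G$ with edge set $E$ satisfies the *star condition* if, for every vertex $v$, no link at $v$ lies in $\mathrm{cl}_M(E(G-v))$. Seymour's criterion [6, Theorem 2.7] is:

**(S)** If $G$ is connected, satisfies the star condition and has more than $r(M)$ vertices, then $M=M(G)$.

In this paper a **framework** of $M$ is a connected graph with exactly $r(M)$ vertices that satisfies the star condition. We ignore the names of the vertices. Being a framework can be checked in polynomial time. By [6, Theorem 1.6] and (S), *a 3-connected matroid is quasi-graphic if and only if it is graphic or has a framework in this sense.*

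Let $G$ be a framework of a loopless matroid $M$. A cycle is *balanced* if it is a circuit of $M$, and a subgraph is balanced if all its cycles are. A vertex $v$ is *balancing* if $G-v$ is balanced. The following facts are from [6, Sections 2 and 3].

**(F1)** A connected subgraph with $k$ vertices has rank $k-1$ if it is balanced, and rank $k$ otherwise. If $X$ is balanced, then $M|X=M(G)|X$.

**(F2)** Every circuit is one of the following:

- a balanced cycle;
- a connected subgraph with no balanced cycle, minimum degree at least two, and one more edge than vertices;
- two vertex-disjoint unbalanced cycles, called a *dependent bracelet*.

In particular, a balanced component of a subgraph $X$ is a separator of $M|X$.

**(F3)** If $\mathrm{si}(M)$ is 3-connected, then $G-v$ is connected for every $v$.

**Lemma 2.1.** *Let $M$ be 3-connected with $n\ge3$. If $X$ is balanced and $|X|\ge2$, then at least three vertices meet both $X$ and $E-X$.*

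*Proof.* We have $r(X)\le|V(X)|-1<n$, so $E-X$ contains a cocircuit and has at least two elements. If at most two vertices meet both sets, then $r(X)+r(E-X)\le n+1$, contrary to 3-connectivity. ∎

A loop of $G$ at $v$ is a *lift loop* if it lies in $\mathrm{cl}(E(G-v))$, and a *frame loop* otherwise. We call $G$ **regular** if it has no lift loop, that is, if every $E(G-v)$ is a flat. In a regular framework, parallel elements have the same ends. Hence the regular frameworks of $M$ and of $\mathrm{si}(M)$ correspond bijectively.

The next argument is taken from [6, Theorem 7.2].

**Lemma 2.2.** *If $G$ has a frame loop, then $G$ has no dependent bracelet and is regular.*

*Proof.* Let $\ell$ be a frame loop at $v$, and suppose $C_1\cup C_2$ is a dependent bracelet. Neither cycle is $\ell$. Take a minimal path $P$ from $v$ to $C_1\cup C_2$, ending in $C_1$ say, and let $f\in C_1$. The set $(P\cup C_1\cup C_2)-f$ spans $f$, and hence spans $\ell$ by (F1). By (F2), the resulting circuit is $C_2+\ell$. This is impossible, since $C_2$ avoids $v$. Finally, a lift loop would lie in a dependent bracelet. ∎

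**Definition.** Consider a partition of $V(G)$ into parts that induce connected subgraphs.

- It has **type I** if it has at most four parts and, for each part $U$, the graph $G[U]$ is balanced while $G-U$ is connected and unbalanced.
- It has **type II** if it has two parts $U_1,U_2$, both inducing unbalanced subgraphs, and $r(E[U_1]\cup E[U_2])=n-1$.

A **key** for $G$ is a set $T\subseteq E$ consisting of one spanning tree of each part of such a partition.

By (F2), a framework with a type II key has a dependent bracelet.

In the next two propositions, $M$ is 3-connected, has at least four elements, and is given by a rank oracle.

**Proposition A.** *Given $T\subseteq E$, one can compute in polynomial time a list of frameworks of $M$ that is nonempty whenever $T$ is a key for some framework of $M$.*

**Proposition B.** *One can compute in polynomial time a list $\mathcal L$ of frameworks of $M$ and a list $\mathcal T$ of subsets of $E$, such that every framework of $M$ belongs to $\mathcal L$ or has a key in $\mathcal T$. Every framework with a frame loop belongs to $\mathcal L$.*

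*Proof of Theorem 1.* Test whether $M$ is graphic. If it is not, then $m\ge4$. Compute $\mathcal L$ and $\mathcal T$, and apply Proposition A to every member of $\mathcal T$. If $M$ has a framework, at least one is found. ∎

## 3. From a key to a framework

### 3.1. Drawings

For a cocircuit $D$ and a set $Y\subseteq E-D$, put
$$M\langle Y,D\rangle=M/(E-Y-D).$$
A *$D$-drawing of $Y$* is a graph $\Gamma$ with a root vertex $\rho$ such that $M(\Gamma)=M\langle Y,D\rangle$, the set of edges at $\rho$ is $D$, and $\Gamma-\rho$ is connected. It has $1+r(M\langle Y,D\rangle|Y)$ non-root vertices.

Let $\pi(Y,D)$ be the partition of $D$ according to non-root ends. This is the partition of $M\langle Y,D\rangle|D$ into parallel classes, so it does not depend on the drawing.

If $M\langle Y,D\rangle$ is graphic and its restriction to $Y$ is connected, then we can find a drawing in polynomial time. Indeed, in any connected graph for this matroid, $D$ is a bond and $Y$ lies on one side of it. The other side is therefore a single vertex.

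Two partitions $\pi,\pi'$ of $D$ are *compatible* if $A\cup A'=D$ for some $A\in\pi$ and $A'\in\pi'$.

**Lemma 3.1.** *Let $Y\subseteq E-D$ be the disjoint union of sets $Y_1,\dots,Y_k$ that are mutually skew in $M\langle Y,D\rangle$. Given $D$-drawings of the $Y_i$ with pairwise compatible partitions, one can construct a $D$-drawing of $Y$ in polynomial time. Its partition is the common refinement of theirs.*

*Proof.* The cases $k\le1$ are trivial. Suppose $k=2$, and put $N=M\langle Y,D\rangle$. Let $\Gamma_1,\Gamma_2$ be the drawings. Choose classes $A_i\in\pi(Y_i,D)$ with $A_1\cup A_2=D$, and let $z_i$ be the non-root end of $A_i$ in $\Gamma_i$.

Form a graph $\Delta$ from $\Gamma_1-\rho$ and $\Gamma_2-\rho$ by identifying $z_1$ and $z_2$ as a vertex $z$ and adding a root $\rho$. Attach the edges of $A_2$ as in $\Gamma_1$, and those of $A_1$ as in $\Gamma_2$. These rules agree on $A_1\cap A_2$. Then $\Delta/Y_2=\Gamma_1$ and $\Delta/Y_1=\Gamma_2$, and $\Delta$ induces the common refinement on $D$. By skewness, $|V(\Delta)|=r(N)+1$.

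In $N/Y_1=M(\Gamma_2)$, the sets $A_2$ and $Y_2$ are skew. So $Y_2$ is skew to $Y_1\cup A_2$ in $N$. Consequently $N$ and $M(\Delta)$ agree on $Y_1\cup A_2$, and likewise on $Y_2\cup A_1$. These two subgraphs cover $\Delta$ and share only the vertices $z$ and $\rho$.

A spanning tree of $\Delta$ contains a $z$–$\rho$ path in one of these subgraphs, say the first. The tree then spans $Y_1$ in $N$, and its remaining edges span $N/Y_1$. It is therefore a basis of $N$. Thus $r_N\ge r_{M(\Delta)}$ on all sets.

At each vertex other than $z$, the links form a cut of $\Gamma_1$ or $\Gamma_2$, and hence a union of cocircuits of $N$. So the star condition holds there. For $X=E(\Delta-z)$, the portions of $X$ in the two subgraphs share at most the vertex $\rho$. Hence, for each link $f$ at $z$,
$$r_N(X)\le r_{M(\Delta)}(X)<r_{M(\Delta)}(X+f)\le r_N(X+f).$$
By (S), $N=M(\Delta)$.

For $k>2$, write $\pi_i=\pi(Y_i,D)$. Choose $i$ and $A\in\pi_i$ with $|A|$ maximum and, subject to this, with $|\pi_i|$ maximum. We claim that $D-A$ lies in a class of $\pi_j$ for every $j\ne i$. Take $B\in\pi_i$ and $B'\in\pi_j$ covering $D$. If $B=A$, we are done. Otherwise $A\subseteq D-B\subseteq B'$, and our choice forces $\pi_i=\pi_j=\{A,B\}$. This proves the claim.

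So $\pi_i$ is compatible with the common refinement of the other partitions. Apply induction to the other sets, and then the case $k=2$. ∎

**Assembling drawings.** Let $D_1,\dots,D_k$ be cocircuits, not necessarily distinct, that cover each element of their union exactly twice. Let $Z_1,\dots,Z_k$ partition the other elements, and let $\Gamma_i$ be a $D_i$-drawing of $Z_i$. Delete the roots, and let each $d\in D_i\cap D_j$ join its non-root ends in $\Gamma_i$ and $\Gamma_j$. The links at each vertex form a union of cocircuits of $M$. So the resulting graph is a framework if it is connected and has $n$ vertices.

**Lemma 3.2.** *Let $U$ be a part of a partition of type I or II in a framework $G$. Put $D=\delta(U)$ and $O=E(G-U)$. Then $D$ is a cocircuit and $M/O=M(G/O)$. The blocks of $G[U]$ have $D$-drawings with pairwise compatible partitions.*

*Proof.* In both types, $E-D$ has rank $n-1$. Adding any edge of $D$ gives a connected unbalanced spanning subgraph, so $D$ is a cocircuit. Now $G/O$ satisfies the star condition for $M/O$ and has $|U|+1$ vertices, while $r(M/O)=|U|$. By (S), $M/O=M(G/O)$.

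Contracting the other blocks of $G[U]$ gives a drawing of any block $Y$. This contraction projects each vertex of $U$ to a vertex of $Y$. For distinct blocks $Y,Y'$, let $y$ be the projection of $Y'$ to $Y$, and $y'$ the projection of $Y$ to $Y'$. Every vertex of $U$ projects to $y$ in $Y$ or to $y'$ in $Y'$. This gives compatibility. ∎

To prove Proposition A, we run both of the procedures below. We discard any trial in which a step fails or the result is not a framework.

### 3.2. Type I keys

Put $Z=\mathrm{cl}(T)$ and $k=n-r(Z)$, and stop if $k>4$. The matroid $M/Z$ has $O(m^3)$ cocircuits. Try every $k$-tuple $(D_1,\dots,D_k)$ of them that covers each element of $E-Z$ exactly twice.

Call an index $i$ *admissible* for a component $Y$ of $M|Z$ if $Y$ is a separator of $M\backslash D_i$ and $M\langle Y,D_i\rangle$ is graphic. In that case we can find a $D_i$-drawing of $Y$. An *assignment* gives each component an admissible index, so that distinct components with the same index $i$ have compatible partitions of $D_i$.

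Given an assignment, let $Z_i$ be the union of the components with index $i$. Lemma 3.1 gives a $D_i$-drawing of $Z_i$ with $1+r(Z_i)$ non-root vertices. We assemble these drawings into a graph with $k+r(Z)=n$ vertices.

Suppose $T$ is a type I key for $G$, with parts $U_1,\dots,U_k$. Then $Z=\bigcup_i E[U_i]$, and the components of $M|Z$ are the blocks of the graphs $G[U_i]$. Call $(\delta(U_1),\dots,\delta(U_k))$ the *true tuple*. It has an assignment, by (F2) and Lemma 3.2. Since $G$ is connected, every assignment for it yields a connected graph, and hence a framework. It remains to find an assignment for the true tuple.

Call a component *flexible* if it has at least three admissible indices. Its *profile* is the function $i\mapsto\pi(Y,D_i)$ on its admissible indices.

**Claim.** *For the true tuple, the number of profiles of flexible components is at most an absolute constant.*

Let $Y$ be flexible, let $i$ be admissible for $Y$, and let $h\ne i$. Put $X=D_i\cap D_h$. The matroid $L=(M/Z)|X$ has rank at most two, by (F1). Choose an admissible $j\notin\{i,h\}$. Since $X$ avoids $D_j$ and $Y$ is a separator of $M\backslash D_j$, we have
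$$(M/(Z-Y))|X=L.$$
Thus $M\langle Y,D_i\rangle|X$ is a quotient of $L$, so it has rank at most one or equals $L$. It follows that either $X$ lies in one class of $\pi(Y,D_i)$, or $L$ consists of exactly two parallel classes, each lying in a class of $\pi(Y,D_i)$.

Letting $h$ vary, we see that $\pi(Y,D_i)$ coarsens a fixed partition of $D_i$ into at most six sets. This proves the claim.

We discard any tuple that exceeds the constant. Otherwise we retain five flexible components of each profile, or all of them if there are fewer, and set the other flexible components aside.

Any assignment of the remaining components extends to those set aside. Indeed, two of any five components with the same profile receive the same index $i$. Their common partition is then compatible with itself and with every other partition used at $i$. All components of that profile that were set aside can also receive index $i$.

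There are boundedly many ways to assign the retained flexible components, and we try them all. Every nonflexible component has at most two choices, and all constraints concern pairs of components. What remains is an instance of 2-SAT.

### 3.3. Type II keys

First run the type I procedure on $T-\{t_1,t_2\}$ for all $t_1,t_2\in T$.

Suppose $T$ is a type II key for $G$, with parts $U_1,U_2$. Put
$$D=\delta(U_1),\qquad H=E-D,\qquad Z=\mathrm{cl}(T),\qquad \Lambda_i=E[U_i]-Z.$$
The subgraph $Z$ is balanced. The set $\Lambda_i$ is nonempty, and consists of the edges of $G[U_i]$ whose fundamental cycle with respect to $T$ is unbalanced. By trying all pairs, we may assume that we know elements $\ell_1\in\Lambda_1$ and $\ell_2\in\Lambda_2$. We then know $H=\mathrm{cl}(T+\ell_1)$.

For distinct $\ell,\ell'\in H-Z$, let $K(\ell,\ell')$ be the unique circuit in $T+\ell+\ell'$. Put $K(\ell,\ell)=\{\ell\}$. A *candidate* is the union of a set $K(\ell,\ell')\cup K(\ell,\ell'')$ and at most six components of $M|Z$. The candidates can be listed in polynomial time.

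**Lemma 3.3.** *Either some candidate is an unbalanced subset of $E[U_1]$ or of $E[U_2]$, or some $T-\{t_1,t_2\}$ is a type I key for $G$.*

*Proof.* Assume the first outcome fails, and fix $i\in\{1,2\}$. For $\ell\in\Lambda_i$, let $P_\ell$ be the edge set of the path in $T$ between its ends. Let $P$ be the intersection of these sets. Fix $\ell\in\Lambda_i$. Each $P_\ell\cap P_{\ell'}$ is an interval of $P_\ell$, so $P=P_\ell\cap P_{\ell'}\cap P_{\ell''}$ for some $\ell',\ell''\in\Lambda_i$.

The set $K(\ell,\ell')$ lies in $E[U_i]$ and contains $\ell$. It also contains every $t\in P_\ell-P_{\ell'}$, because $T-t+\ell+\ell'$ is independent by (F2). The same holds with $\ell''$ in place of $\ell'$. If $P$ met at most six blocks of $Z$, some candidate inside $E[U_i]$ would therefore contain the unbalanced cycle $P_\ell+\ell$.

So $P$ passes through at least seven blocks $Y_1,Y_2,\dots$, in that order. Let $y_j$ be the common vertex of $Y_j$ and $Y_{j+1}$. For $j\in\{1,4\}$, let $R_j$ be the component containing $y_{j+1}$ of the graph $Z-\{y_j,y_{j+2}\}$.

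For every $f\in\Lambda_i$, the path $P_f$ contains $P$, and so extends beyond both cut vertices $y_j$ and $y_{j+2}$. Hence no edge of $\Lambda_i$ meets $R_j$. The edges of $Z$ meeting $R_j$ form a balanced set of size at least two. By Lemma 2.1, some edge of $D$ meets $R_j$.

Choose $t_i\in P\cap Y_4$. Deleting $t_i$ from $T$ divides $U_i$ into two parts, one containing $R_1$ and the other containing $R_4$. Both parts meet $D$. Both induce balanced subgraphs, since every edge of $\Lambda_i$ joins one to the other.

Do this for $i=1,2$. Deleting any one of the four resulting parts leaves a connected graph containing $G[U_1]$ or $G[U_2]$. So $T-\{t_1,t_2\}$ is a type I key. ∎

By trying all candidates, and by symmetry, we may now assume that we know an unbalanced set $A\subseteq E[U_1]$. Let $g$ be the rank function of $M(G)$. We claim that
$$r(X)=g(X)+1\quad\text{for every unbalanced }X\subseteq H.\tag{1}$$
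The lower bound follows from (F1) and (F2). For the upper bound, put $X_i=X\cap E[U_i]$. Submodularity and Lemma 3.2 give
$$r(X)\le r(X_1\cup E[U_2])+r(X_2\cup E[U_1])-r(H)=g(X)+n-(n-1).$$

By (1), $(M|H)/X=(M(G)|H)/X$ for every unbalanced $X\subseteq H$. So the component $B_2$ of $(M|H)/A$ containing $\ell_2$ is the block of the graph $H$ containing $\ell_2$. This block is unbalanced. The components of $(M|H)/B_2$ are therefore the other blocks of $H$. Thus we can compute all the blocks. Let $B_1$ be the one containing $\ell_1$, which is also unbalanced.

By Lemma 3.2, we can find a $D$-drawing of every block. Two-colour the blocks so that $B_1$ and $B_2$ get different colours, as do any two blocks with incompatible partitions. Such a colouring exists, namely the one given by $U_1$ and $U_2$, and a bipartiteness test finds one.

Let $Z_1,Z_2$ be the unions of the colour classes. Both are unbalanced, so
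$$M\langle Z_i,D\rangle|Z_i=(M|H)/Z_{3-i}=M(G)|Z_i.$$
The blocks in $Z_i$ are mutually skew in this matroid, so Lemma 3.1 gives a $D$-drawing of $Z_i$. Assembling the two drawings gives a connected graph with $2+g(H)=n$ vertices, which is a framework. This proves Proposition A. ∎

## 4. Undoing one contraction

Write $M_e=M/\mathrm{cl}(e)$. In Lemmas 4.1–4.4, $M$ is loopless, $n\ge3$, and both $\mathrm{si}(M)$ and $\mathrm{si}(M_e)$ are 3-connected.

For a framework $G$ of $M$, define $G_e$ as follows.

- If $e$ is a link, contract it and delete the rest of $\mathrm{cl}(e)$.
- If $e$ is a loop at $u$, delete $\mathrm{cl}(e)$, replace each link $uz$ by a loop at $z$, and delete $u$.

By [6, Lemmas 2.4, 2.8 and 2.9] and (F3), $G_e$ is a framework of $M_e$. We call $G$ a *child* of the *parent* $Q=G_e$. If a child has a loop, so does its parent.

If $e=w_1w_2$ is a link that contracts to the vertex $w$, we say that $G$ *splits* $w$. In this case (F3) shows that $G-w_1-w_2=Q-w$ is connected, and that each $w_j$ has a link to it.

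**Lemma 4.1.** *If $G$ has a frame loop, or if $e$ is a loop of $G$, then $G_e$ has a frame loop.*

*Proof.* If $e$ is a loop at $u$, then any link $uz$ becomes a frame loop, by the star condition at $z$.

Otherwise let $\ell$ be a frame loop of $G$, and let $v$ be its vertex in $G_e$. A circuit of $M$ through $\ell$ in $E(G_e-v)+e+\ell$ would be a dependent bracelet. There is none, by Lemma 2.2. ∎

**Lemma 4.2.** *Given a framework $Q$ of $M_e$, one can list $O(m^5)$ graphs in polynomial time so that every child of $Q$ agrees with a listed graph, except possibly for the positions of its lift loops.*

*Proof.* Suppose $G$ splits $w$ into $w_1,w_2$. The proper flats $F_j=\mathrm{cl}(E(G-w_j))$ contain $E(Q-w)$, which has rank at least $n-3$. So, given $w$, there are $O(m^2)$ choices for each. Among the edges meeting $\{w_1,w_2\}$, the lift loops are those in $F_1\cap F_2$. Any other such edge meets $w_j$ exactly when it is not in $F_j$. All other incidences are given by $Q$.

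Suppose instead that $e$ is a loop at $u$. The proper flat $F=\mathrm{cl}(E(G-u))$ contains the links of $Q$, which have rank at least $n-2$. So there are $O(m)$ choices for $F$. The links at $u$ are exactly the loops of $Q$ outside $F$. Every element of $\mathrm{cl}(e)$ is a loop at $u$ or a lift loop. ∎

**Lemma 4.3.** *If $w$ is not balancing in $Q$, then at most one regular child of $Q$ splits $w$.*

*Proof.* Let $G$ be such a child. The set $O=E(Q-w)$ is connected and unbalanced in $G$. If a link $f$ of $Q$ at $w$ has end $w_j$ in $G$, then $\mathrm{cl}(O+f)=E(G-w_{3-j})$. Both values of $j$ occur. So $Q$ and $w$ determine the pair $\{E(G-w_1),E(G-w_2)\}$, and hence determine $G$. ∎

The next lemma shows how keys arise from ambiguity.

**Lemma 4.4.** *Let $G$ and $G'$ be regular children of $Q$ that split distinct vertices $w$ and $x$, respectively. Regard $x$ as a vertex of $G$. Then one of the following holds:*

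(a) *$x$ is balancing in $G$;*

(b) *$G$ has a type II key;*

(c) *every loop of $G$ is a link of $G'$, and if $G$ has no loops then it has a type I key.*

*The keys can be found from $G$ and $G'$ in polynomial time.*

*Proof.* We may assume $M$ is simple. Let $e=x_1x_2$ in $G'$, and put
$$J=E(G'-x_1-x_2)=E(G-x)-e.$$
For $j=1,2$, write the flat $F_j=E(G'-x_{3-j})$ as a disjoint union $J\cup A_j$. Neither flat contains $e$.

From now on we work in $G$. The sets $A_1,A_2$ are disjoint sets of edges at $x$. Each contains a link, and together they contain all the links at $x$.

**Case 1: $e$ is a cut edge of $G-x$.** Let $P_1,P_2$ be the vertex sets of the components of $G-x-e$. Both have links to $x$, by (F3) and because $e$ is not a coloop.

If some $A_j$ contains links to both, then $F_j$ is a connected spanning subgraph of rank less than $n$. It is therefore balanced, and (a) holds.

Otherwise we may assume that the links in $A_j$ are exactly those from $x$ to $P_j$. These links, together with $E[P_j]+e$, meet the rest of $G$ in at most two vertices. By Lemma 2.1, this set is unbalanced. Its edge $e$ is pendant, so $F_j$ contains a connected unbalanced subgraph on $P_j+x$. A loop at $x$ would then belong to $F_1\cap F_2=J$, so there is none. Thus
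$$F_j=E[P_j+x]\cup E[P_{3-j}].$$
If $G[P_{3-j}]$ is unbalanced for some $j$, then $\{P_j+x,\,P_{3-j}\}$ has type II, because $F_j$ is a proper flat. This gives (b). Otherwise (a) holds.

**Case 2: $W=G-x-e$ is connected.** Each $F_j$ is now a connected spanning subgraph, and so is balanced. Hence every loop of $G$ lies outside $F_1\cup F_2$, and so joins $x_1$ to $x_2$ in $G'$. Also $W$ is balanced, while $G-x$ is unbalanced because $e\notin\mathrm{cl}(J)$.

Assume $G$ has no loops. Let $X_j$ be the set of ends of $A_j$ in $W$. We claim that $W$ has two vertex-disjoint $X_1$–$X_2$ paths, possibly trivial.

If not, Menger's theorem writes $W$ as the union of edge-disjoint subgraphs $W_1,W_2$ with one common vertex and with $X_j\subseteq V(W_j)$. The two sets $E(W_j)\cup A_j$ are nonempty and balanced, and they partition $E-e$. Their ranks sum to at most $|V(W_1)|+|V(W_2)|=n$. So $M\backslash e$ is disconnected, contrary to 3-connectivity. This proves the claim.

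Each of the two paths forms a cycle with an edge of $A_1$ and an edge of $A_2$. This cycle is unbalanced, since $F_1$ is a flat. Extend the paths to a partition of $V(W)$ into sets $U_1,U_2$ that are connected in $W$. Each $G[U_j+x]$ is connected and unbalanced. If $e$ joins $U_1$ to $U_2$, then $\{\{x\},U_1,U_2\}$ has type I.

Otherwise, say both ends of $e$ lie in $U_1$. By (F3), there are two disjoint paths from the ends of $e$ to $U_2+x$. Extend their initial segments in $U_1$ to a partition of $U_1$ into sets $U',U''$ that are connected in $W$. Then $e$ joins $U'$ to $U''$, and each of these sets has an edge to $U_2+x$. Hence $\{\{x\},U',U'',U_2\}$ has type I. ∎

Call a regular framework **singular** if it has a loop or a balancing vertex. We now show that there are few of these.

**Lemma 4.5.** *Let $M$ be simple and 3-connected, with $n\ge2$, and let $\ell\in E$. At most $m^4$ regular frameworks of $M$ have $\ell$ as a loop. At most one of them has a balancing vertex.*

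*Proof.* We consider only regular frameworks in which $\ell$ is a loop, and always call its vertex $v$. No other vertex can be balancing.

Suppose $n=2$, and let $u$ be the other vertex. Then $E(G-u)=\{\ell\}$, and $E(G-v)$ is empty or is a single element other than $\ell$. The vertex $v$ is balancing only in the first case. This proves both assertions.

For $n\ge3$, choose $e\ne\ell$ by (W), and apply induction to $\mathrm{si}(M_e)$, retaining $\ell$. By Lemmas 4.1 and 2.2, the parent of each framework under consideration is regular and has $\ell$ as a loop. If a child has a balancing vertex, then $e$ is a link and the parent also has a balancing vertex. Fix a parent $Q$, and let $L$ be its set of links.

If $e$ is a loop at $u$ in a child $G$, then $E(G-u)=\mathrm{cl}(L+\ell)$, which determines $G$. If $e$ is a link in a child, then $L$ is a connected spanning subgraph of that child, so $L+\ell$ spans $M$. Thus a child in which $e$ is a loop is the only child.

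Suppose two children split distinct vertices $w$ and $x$. In Lemma 4.4, outcome (b) contradicts Lemma 2.2, and outcome (c) fails because of $\ell$. So (a) holds, and $x=v$. By symmetry $w=v$, a contradiction.

By Lemma 4.3, it follows that $Q$ has more than one child only if $v$ is balancing in $Q$ and all its children split $v$. By induction, there is at most one such $Q$. Consider it, and put $O=E(Q-v)$. This set has rank $n-3$ in $M$.

In a child $G$, write $e=vu$. The flat $E(G-u)$ is spanned by $O+\ell$ and one further element. The flat $E(G-v)$ is spanned by $O$ and at most two further elements. So $Q$ has at most $m^3$ children, and the total number of frameworks is at most $(m-1)^4+m^3\le m^4$.

Finally, suppose $v$ is balancing in two children $G,G'$ of this $Q$. Partition the links of $Q$ at $v$ into the nonempty sets $A$ and $B$ attached in $G$ to $v$ and $u$, respectively. Define $A',B'$ similarly for $G'$. For all $a\in A$ and $b\in B$,
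$$E(G-u)=(O\cup A)+\ell=\mathrm{cl}(O+\ell+a),\qquad E(G-v)=O\cup B=\mathrm{cl}(O+b).$$
The same holds for $G'$. Hence $G=G'$ if $A$ meets $A'$ or $B$ meets $B'$.

Otherwise $A=B'$. Then $O\cup A$ and $O\cup B$ both have rank $n-2$, so their union has rank at most $n-1$. This union is a connected spanning subgraph of $G$, so it is balanced. It meets the remaining edges only at $u$ and $v$, contrary to Lemma 2.1. ∎

**Corollary 4.6.** *A loopless matroid of rank at least two with 3-connected simplification has at most $m^5+m^6$ singular frameworks.*

*Proof.* By Lemma 4.5, at most $m^5$ of them have a loop.

Let $G$ have no loops and have a balancing vertex $v$. We use the roll-up operation described in [5]. The set $E(G-v)$ has rank $n-2$, so we can choose a hyperplane $F$ properly containing it. Replace each edge $vz\in F$ by a loop at $z$.

The new graph is connected. Its edges not at $v$ form $F$, and the set of edges at every other vertex is unchanged. So it is a regular framework with a loop. It determines $G$ once $v$ is specified. Hence there are at most $m^6$ choices for $G$. ∎

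## 5. Proof of Proposition B

Using (W), compute a sequence $M_0=M$, $M_{i+1}=(M_i)_{e_i}$, in which every simplification is 3-connected and the last matroid $M_s$ has rank two. We construct a list $\mathcal L_i$ of regular frameworks of each $M_i$. To *record* a set $T$ at level $i$ means to put $T\cup\{e_0,\dots,e_{i-1}\}$ in $\mathcal T$.

Let $\mathcal L_s$ consist of all regular frameworks of $M_s$. Each is determined by two proper flats, so there are $O(m^2)$ of them. Record $\emptyset$ at level $s$.

For $i=s-1,\dots,0$ and each $Q\in\mathcal L_{i+1}$, do the following.

1. Generate the graphs of Lemma 4.2. For each such graph $G$ and each vertex $v$, record at level $i$ one spanning tree of $G-v$, if there is one.
2. Identify the regular children of $Q$ among these graphs. If $Q$ is singular or has at most one regular child, put all its regular children in $\mathcal L_i$.
3. Otherwise, find a key for each regular child, and record it at level $i$.

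Step 3 is possible for the following reason. The parent has no loops, so neither do its children, and each child splits a vertex. By Lemma 4.3, distinct children split distinct vertices. Outcome (a) of Lemma 4.4 would give $Q$ a balancing vertex. So that lemma supplies a key for each child.

By Lemma 4.2 and Corollary 4.6,
$$|\mathcal L_i|\le|\mathcal L_{i+1}|+O(m^{11}).$$
The algorithm therefore runs in polynomial time. Put $\mathcal L=\mathcal L_0$.

Let $G$ be any framework of $M$. Define $G_0=G$ and $G_{i+1}=(G_i)_{e_i}$. Suppose $G\notin\mathcal L$, and take the largest $i$ with $G_i\notin\mathcal L_i$. There are two possibilities.

- **$G_i$ has a lift loop at a vertex $v$.** Then $G_i-v$ is connected and unbalanced, and spans all loops at $v$. So every spanning tree of $G_i-v$ is a type II key. One was recorded at level $i$, since spanning trees do not depend on the positions of loops.
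- **$G_i$ is regular.** Then it was handled in Step 3. It has no loops, and a key for it was recorded.

In either case a key $T$ for $G_i$ was recorded. Moreover $G_i$ has no frame loop; in the first case this follows from Lemma 2.2. By Lemma 4.1, $G$ has no frame loop, and $e_j$ is a link of $G_j$ for every $j<i$.

Thus $C=\{e_0,\dots,e_{i-1}\}$ is a forest of $G$, and $G_i$ arises by contracting $C$ and deleting the rest of its closure. For $U\subseteq V(G_i)$, let $\widehat U\subseteq V(G)$ be its preimage. By (F2), the edges of $C$ outside $\widehat U$ are skew to $E[\widehat U]$. Hence
$$|\widehat U|-r_M(E[\widehat U])=|U|-r_{M_i}(E[U]).$$
By (F1), a connected induced subgraph of $G_i$ is balanced exactly when its preimage is. Also, cocircuits of $M_i$ are cocircuits of $M$. So a partition of either type lifts to a partition of the same type, and $T\cup C\in\mathcal T$ is a key for $G$. ∎

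This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

Regard the columns of the matrix as a family $E$ of vectors, with matroid $M$ and row space $R$. A *frame* is a basis of their span in which each column has at most two nonzero coordinates. Theorem 2 asks us to find a frame.

We solve a slightly more general problem. In an instance $(E,\Lambda)$, each column in $\Lambda\subseteq E$ is required to have at most one nonzero coordinate. We may discard zero columns and treat the components of $M$ separately, so assume $M$ is connected.

The coordinate functions $\varphi_v$ of a frame form a basis of $R$. They define a regular framework in which the edges at $v$ are the support of $\varphi_v$. This framework has no dependent bracelet, because disjoint subgraphs use disjoint coordinates.

Conversely, say that a framework *carries* a frame if $R$ has a basis $(\varphi_v)$ with each $\varphi_v$ supported on edges at $v$. This asks for independent representatives of given subspaces, so matroid intersection decides it and finds the basis.

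We use the standard fact that any representation of a graphic matroid is equivalent, by row operations and column scaling, to an oriented incidence matrix of any graph for it [10].

### 6.1. The 3-connected case

Instances with at most three columns are trivial. Otherwise, apply Proposition B. If $\Lambda\ne\emptyset$, the framework of any solution has a frame loop, and so belongs to $\mathcal L$. It suffices to test the members of $\mathcal L$ in which all elements of $\Lambda$ are loops.

If $\Lambda=\emptyset$, test the members of $\mathcal L$ and all frameworks produced from $\mathcal T$ by Proposition A. To see that this suffices, let $(\varphi_v)$ be a solution whose framework $G$ is not in $\mathcal L$. Since $G$ has no dependent bracelet, it has a type I key in $\mathcal T$. Use the notation of Section 3.2, and let $G'$ be the output for the true tuple. We show that $G'$ carries a frame.

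Since $G[U_i]$ is balanced, some nonzero combination $\psi_i$ of the $\varphi_v$ with $v\in U_i$ is supported on $D_i$. The vectors $\psi_1,\dots,\psi_k$ are independent and vanish on $Z$.

Let $R_i$ be the space of vectors in $R$ supported on $Z_i\cup D_i$. It represents $M\langle Z_i,D_i\rangle$, the cycle matroid of the $i$th drawing. So it has a basis with one vector for each non-root vertex of that drawing, supported on the edges at that vertex.

The space $R_i$ contains $\psi_i$. Its projection to $Z$ is supported on $Z_i$ and has dimension $r(Z_i)$. Hence $\sum_iR_i$ has dimension at least $k+r(Z)=n$. The bases of the $R_i$ together form a basis of $R$, as required.

### 6.2. Two-separations

Let $(X,Y)$ be a 2-separation. The spans of $X$ and $Y$ meet in a one-dimensional space, spanned by a vector $p$. The matroids of $X+p$ and $Y+p$ are connected. Call a side $S\in\{X,Y\}$ *plain* if $S\cap\Lambda=\emptyset$ and the matroid of $S+p$ is graphic.

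**Lemma 6.1.**

(i) *If $Y$ is plain, then $(E,\Lambda)$ is solvable if and only if $(X+p,\Lambda)$ is.*

(ii) *If neither side is plain, then $(E,\Lambda)$ is solvable if and only if $(S+p,(\Lambda\cap S)+p)$ is solvable for both $S=X$ and $S=Y$.*

*Proof.* (i) Up to scaling, $X+p$ is obtained from $E$ by deleting and contracting columns of $Y$. To contract a column with one nonzero coordinate, drop that coordinate. If it has two, replace them by their combination that vanishes on the column. These operations do not increase the number of nonzero entries in any column, and neither does discarding dependent rows. This proves one direction.

Conversely, take a solution for $X+p$. After scaling its vectors, write $p=b-b'$, where $b$ is a frame vector and $b'$ is another frame vector or zero. Take a connected graph for $Y+p$, with $p=st$. There are vectors $x_w$, indexed by its vertices, such that $x_t=0$, $x_s=p$, the $x_w$ with $w\ne t$ form a basis of the span of $Y$, and each column $ww'$ is a multiple of $x_w-x_{w'}$. Adding the vectors $b'+x_w$ for $w\ne s,t$ to the frame gives a solution for $E$.

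(ii) Given solutions for the two sides, scale them so that both contain $p$. Their union is a solution for $E$.

Conversely, take a solution for $E$, with coordinates $\varphi_v$ and framework $G$. Let $K=\{v:\varphi_v(p)\ne0\}$ and $k=|K|$. Then $K\subseteq V(X)\cap V(Y)$. Let $\beta_S$ be the number of balanced components of the subgraph $S$.

Every component of $S$ meets $K$, since the matroid of $S+p$ is connected. The span of a balanced component contains no frame vector, so a balanced component meets $K$ at least twice. Thus $\beta_S\le k/2$.

If equality holds, then all components of $S$ are balanced and meet $K$ exactly twice. In that case $S$ has no loops, so $S\cap\Lambda=\emptyset$. Also $S+p$ is graphic: string the components together at their vertices in $K$, and close the ring with $p$. So $S$ is plain, a contradiction.

Hence $\beta_X,\beta_Y\le(k-1)/2$. On the other hand,
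$$n+1=r(X)+r(Y)=|V(X)|+|V(Y)|-\beta_X-\beta_Y\ge n+k-\beta_X-\beta_Y.$$
Therefore $\beta_X=\beta_Y=(k-1)/2$.

It follows that at most one component of $X$ meets $K$ only once. So we can pair up all but one of the vertices of $K$ in such a way that identifying the pairs makes the subgraph $X$ connected. Starting with the functions $\varphi_v$ for $v\in V(X)$, replace the two functions of each pair by a nonzero combination that vanishes on $p$.

We obtain $|V(X)|-(k-1)/2=r(X)$ functions. No column of $X$ gains nonzero coordinates, and $p$ has exactly one.

It remains to check that these functions are independent on the span of $X$. Write a relation among them as $\sum_v a_v\varphi_v=0$. Evaluating at $p$ gives $a_v=0$ at the unpaired vertex of $K$. A zero coefficient propagates along each link of $X$ and across each pair. So all coefficients vanish. This gives the required solution for $X+p$, and the same argument applies to $Y+p$. ∎

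Apply Lemma 6.1 repeatedly until all instances are 3-connected. Each step replaces an instance with $m$ columns by at most two smaller instances, each with at least three columns and with at most $m+2$ columns in total. So only $O(m)$ instances arise. Section 6.1 solves the final ones, and the constructions in Lemma 6.1 combine their solutions. This proves Theorem 2. ∎
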